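\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\title{{\bf A short proof of the estimates for the maximal singular integral in terms of the singular integral}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teorema}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\HH}{\mathcal H}

\begin{document}

\maketitle

\begin{abstract}
Bosch-Cam\'os, Mateu and Orobitg, building on \cite{MOV} and \cite{MOPV}, characterized the even and the odd smooth homogeneous Calder\'on-Zygmund operators $T$ for which $T^*f$ is controlled by $Tf$, pointwise or in weighted $L^p$ norms. We give a short proof of all the implications, in every dimension, from textbook facts. The two parities are treated together, and there is no reduction to polynomial kernels.
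\end{abstract}

\section{Introduction}

Let $\Omega\not\equiv0$ be a real $C^\infty$ function on the unit sphere $S$ of $\Rn$, with mean zero for the normalized surface measure $\sigma$. It determines the kernel $K(x)=\Omega(x/|x|)|x|^{-n}$ and the operators
$$
T^\ep f(x)=\int_{|y|>\ep}f(x-y)K(y)\,dy,\qquad Tf=\lim_{\ep\to0}T^\ep f,\qquad T^*f=\sup_{\ep>0}|T^\ep f|.
$$
We call $T$ even or odd according to the parity of $\Omega$. Let $M$ be the Hardy-Littlewood maximal operator and $M^2=M\circ M$.

The question of when $T^*f$ can be estimated by $Tf$ alone was raised in \cite{MV}. For the $L^2$ norm and for pointwise estimates it was answered in \cite{MOV} (even kernels) and \cite{MOPV} (odd kernels). Weighted $L^p$ norms and the weak $L^1$ estimate were added in \cite{BCMO}, whose proof relies on those two long papers. Verdera \cite[Section 7]{V} suggested that their computations should admit a substantial simplification. The purpose of this note is to prove the complete result directly.

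To state it, expand $\Omega$ in spherical harmonics,
\begin{equation}\label{expansion}
\Omega=\sum_{j\ge d}P_j\quad\text{on }S,\qquad P_d\neq0,
\end{equation}
with $P_j$ a homogeneous harmonic polynomial of degree $j$. If $T$ is even or odd, only indices with the parity of $d$ occur. Put
$$
\gamma_j=i^{-j}\pi^{n/2}\,\frac{\Gamma(j/2)}{\Gamma((n+j)/2)} .
$$
As usual, $A_p$ is the Muckenhoupt class and $H^1$ the Hardy space.

\begin{teorema}\label{teo1}
For even $T$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $T^*f(x)\le C\,M(Tf)(x)$ for all $x\in\Rn$.
\item For every $1<p<\infty$ and every $\omega\in A_p$,
$$\|T^*f\|_{L^p(\omega)}\le C\|Tf\|_{L^p(\omega)},\qquad f\in L^p(\omega).$$
\item Each $P_j$ in \eqref{expansion} equals $P_dQ_j$ for a homogeneous polynomial $Q_j$ of degree $j-d$, and $\sum_j\gamma_jQ_j$ has no zero on $S$.
\item $\|T^*f\|_{1,\infty}\le C\|Tf\|_1$ for all $f\in H^1(\Rn)$.
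\end{enumerate}
\end{teorema}

\begin{teorema}\label{teo2}
For odd $T$, conditions (b) and (c) above are equivalent to each other and to
\begin{enumerate}[(a)]
\item $T^*f(x)\le C\,M^2(Tf)(x)$ for all $x\in\Rn$.
\end{enumerate}
\end{teorema}

In \textit{(a)}, $f$ is any function in any of the spaces $L^p(\omega)$ of \textit{(b)}. Remark \ref{rem1} adds $f\in L^1$. The proof shows that \textit{(b)} for a single pair $(p,\omega)$ already implies \textit{(c)}. That $\Omega$ is real is assumed in \cite{MOV} and \cite{MOPV}, and is needed (Remark \ref{rem2}).

Since $M$ is bounded on $L^p(\omega)$, \textit{(a)} implies \textit{(b)}. After collecting tools in Section \ref{sec2}, we show in Section \ref{sec3} that each of \textit{(b)} and \textit{(d)} implies \textit{(c)}. In Section \ref{sec4} we deduce \textit{(a)} from \textit{(c)}, and also \textit{(d)} when $T$ is even. No result of the papers mentioned above is used, but several of their ideas are, and we now say which.

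For the necessity of \textit{(c)} we use the test functions of \cite{BCMO}. Convergence in the Schwartz class replaces the weighted multiplier theorem and the atomic decomposition used there. We then combine Bernstein's inequality, a greatest common divisor and orthogonality. In the plane this route was taken by Cao and Du \cite[Section 3]{CD}, in their study of even kernels of finite smoothness, and the orthogonality step is already in \cite[Remark 1]{MOV}. The argument of \cite{CD} depends on the explicit zero lines of planar harmonics. Lemmas \ref{division} and \ref{sign} take their place in all dimensions, and so the combinatorial identities and the Nullstellensatz of \cite{MOV} and \cite{MOPV} are not needed. An inequality like Lemma \ref{division} also appears in \cite{MOV}.

For the sufficiency we follow \cite{MV} and \cite{MOV} in writing the truncated kernel as $Tb$. The main simplification is that $b$ is defined outright by one absolutely convergent series, \eqref{b} below, all of whose terms are estimated by the same lemma. When $\Omega$ is a single harmonic, this series reduces to an identity used in \cite[Section 4]{BCMO}, following \cite{MOV}, to estimate a function first constructed from a fundamental solution of a power of the Laplacian. A related averaging formula is in \cite{KWZ}, and a summation over harmonics in the plane is in \cite{CD}. Taking the series as the definition removes the fundamental solutions, the Bessel functions and the compactness argument. Lemma \ref{kernel} is a variant of the $L^\infty$ estimate in \cite[Section 3]{MOV} and of the decay estimate in \cite{MV}. Lemma \ref{log} is an elementary substitute for the $\operatorname{BMO}$ and $L\log L$ estimates of \cite{MOPV}.

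Throughout, $B$ is the open unit ball, and the constants $C$ may change from line to line.

\section{Multipliers}\label{sec2}

We use the standard facts that $M$, $T$ and $T^*$ are bounded on $L^p(\omega)$ for $\omega\in A_p$, $1<p<\infty$, that they are of weak type $(1,1)$, that $T$ maps $H^1$ boundedly to $L^1$, and that $A_p$ weights are doubling \cite{Du}. We also use Bernstein's inequality \cite[Chapter 11]{Bo}: an entire function $F$ of exponential type at most $\tau$ satisfies $\sup_\R|F'|\le\tau\sup_\R|F|$.

Norms of polynomials, and $C^s$ norms, are taken on $S$. Let $Q$ be a real homogeneous polynomial of degree at most $j$, with $j\ge1$. Bernstein's inequality on great circles and Euler's identity give the first of the estimates
\begin{equation}\label{bernstein}
\sup_{\overline B}|\nabla Q|\le 2j\|Q\|_\infty,\qquad \|Q\|_{C^s}\le C_s\,j^s\|Q\|_\infty ,
\end{equation}
and the second follows by iteration.

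Let $\HH_j$ be the space of real homogeneous harmonic polynomials of degree $j$. Let $N_j\le Cj^n$ be its dimension and $Y_{j,l}$, $1\le l\le N_j$, an orthonormal basis for $L^2(\sigma)$. We set $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and we extend functions on $S$ by homogeneity of degree $0$ when they act as multipliers. For $Y$ on $S$ write
$$
K_Y(x)=Y(x/|x|)\,|x|^{-n},\qquad k_Y=K_Y\,\chi_{\{|x|>1\}} .
$$
The following facts are in \cite[Chapter III, \S3]{St} and \cite[Chapter IV]{SW}.

\begin{enumerate}[(H1)]
\item $\HH_j$ is orthogonal on $S$ to all polynomials of degree less than $j$. There is a polynomial $Z_j$ of one variable such that $\sum_lY_{j,l}(\theta)Y_{j,l}(\eta)=Z_j(\theta\cdot\eta)$ for $\theta,\eta\in S$, and $Z_j(1)=N_j$. In particular $\sum_lY_{j,l}^2=N_j$ on $S$.

\item If $w\in C^\infty(S)$ has harmonic components $w_j$, then $\|w_j\|_\infty\le C_sN_j^{1/2}j^{-2s}\|w\|_{C^{2s}}$ for all integers $j,s\ge1$.

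\item If $Y\in\HH_j$, $j\ge1$, the Fourier transform of $\pv K_Y$ is $\gamma_jY(\xi/|\xi|)$, and $|\gamma_j|\simeq j^{-n/2}$. Thus the multiplier of $T$ is the smooth function
$$m=\sum_j\gamma_jP_j\quad\text{on }S.$$

\item (Hecke-Bochner formula.) There is a function $\beta_j$ on $(0,\infty)$ such that $\widehat{k_Y}(r\theta)=\beta_j(r)Y(\theta)$ for all $Y\in\HH_j$, $r>0$ and $\theta\in S$. Only its independence of $Y$ will matter.
\end{enumerate}

By (H2), (H3) and \eqref{bernstein}, every $w\in C^\infty(S)$ is the Fourier transform of $c\delta_0+\pv L$. Here $c$ is the mean of $w$, and $L$ is homogeneous of degree $-n$ and equal to $\sum_{j\ge1}\gamma_j^{-1}w_j$ on $S$. So $L$ is smooth off the origin, has mean zero on $S$, is even if $w$ is even, and
\begin{equation}\label{cL}
|c|+\|L\|_{C^1}\le C\|w\|_{C^\nu}
\end{equation}
for an integer $\nu$ depending only on $n$.

Our first lemma turns a norm inequality into an inequality between multipliers.

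\begin{lemma}\label{packets}
Let $1\le p<\infty$ and let $\omega\not\equiv0$ be a doubling weight. Assume that
\begin{equation}\label{weak}
\lambda^p\,\omega(\{T^*f>\lambda\})\le C\int|Tf|^p\,\omega,\qquad\lambda>0,
\end{equation}
for all Schwartz functions $f$ such that $\hat f$ vanishes near $0$. Then $a=K\chi_{\{1<|x|\le2\}}$ satisfies $|\hat a(\xi)|\le C|m(\xi)|$ for all $\xi\ne0$.
\end{lemma}

\begin{proof}
Fix $\varphi$ with $\hat\varphi\in C_c^\infty(B)$ and $|\varphi|\ge1$ on $B$; for $\hat\varphi$ one can take a large multiple of a nonnegative bump. Fix $\xi\ne0$ with $\hat a(\xi)\ne0$, and put $f_\delta(x)=e^{ix\cdot\xi}\varphi(\delta x)$ for $0<\delta<|\xi|/2$. If $\mu$ is smooth off the origin, then
$$
(\mu\widehat{f_\delta})^\vee(x)=e^{ix\cdot\xi}\,\Phi_\delta(\delta x),\qquad\text{where}\quad\widehat{\Phi_\delta}(\eta)=\mu(\xi+\delta\eta)\hat\varphi(\eta),
$$
and $\Phi_\delta\to\mu(\xi)\varphi$ in the Schwartz class as $\delta\to0$.

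Take first $\mu=\hat a$. Since $a*f=T^1f-T^2f$, for small $\delta$ we get
$$
2\,T^*f_\delta\ge|a*f_\delta|>|\hat a(\xi)|/2\quad\text{on }B(0,1/\delta).
$$
Taking $\mu=m$ we get, for each $N$ and uniformly in $x$,
$$
|Tf_\delta(x)|\le\big(C_N|m(\xi)|+o(1)\big)(1+\delta|x|)^{-N}.
$$
If $N$ is large, doubling gives $\int(1+\delta|x|)^{-Np}\,\omega\le C\,\omega(B(0,1/\delta))$. Apply \eqref{weak} with $\lambda=|\hat a(\xi)|/4$, cancel $\omega(B(0,1/\delta))$ and let $\delta\to0$.
\end{proof}

The second lemma describes the action of a smooth multiplier on a truncated kernel. Put $\rho(x)=\big||x|-1\big|$. For $Y$ of mean zero put $\kappa_Y=\pv K_Y-k_Y$, a distribution supported in $\overline B$.

\begin{lemma}\label{kernel}
Let $w,Y\in C^\infty(S)$, with $Y$ of mean zero. Let $W$ be the operator with multiplier $w$, and $A=\|w\|_{C^\nu}\|Y\|_{C^1}$. Then, with $C$ depending only on $n$:
\begin{enumerate}[(i)]
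\item $|Wk_Y(x)|\le CA\,(1+\log^+(1/\rho(x)))$ for almost all $|x|<2$, and the logarithm can be omitted if $w$ is even.
\item On $\{|x|>2\}$, $W\kappa_Y$ is a function bounded by $CA\,|x|^{-n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize both norms to be $1$, and let $c$ and $L$ be as in \eqref{cL}. For $|x|>2$ we have
$$
W\kappa_Y(x)=\int_B\big(L(x-y)-L(x)\big)K_Y(y)\,dy ,
$$
and $|L(x-y)-L(x)|\le C|y|\,|x|^{-n-1}$. This proves \textit{(ii)}.

For \textit{(i)}, write $Wk_Y(x)=c\,k_Y(x)+\pv\int L(z)k_Y(x-z)\,dz$. The first term is bounded, and by the Cauchy-Schwarz inequality so is the integral over $|z|\ge1/2$. The integral over $|z|<1/2$ vanishes if $|x|\le1/2$, so let $1/2<|x|<2$. If $|z|<1/2$ and $|x-z|>1$, then $K_Y(x-z)=K_Y(x)+O(|z|)$, and the error contributes $O(1)$. In polar coordinates, what remains is a bounded multiple of
$$
\int_0^{1/2}I(t)\,\frac{dt}t,\qquad I(t)=\int_{\{\eta\in S:\,|x-t\eta|>1\}}L(\eta)\,d\sigma(\eta).
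$$
For $t<\rho=\rho(x)$ the set of integration is empty or all of $S$, so $I(t)=0$. Since $|I(t)|\le C$ for all $t$, the logarithmic bound follows.

Now let $L$ be even. We may assume $n\ge2$, as otherwise $L=0$. The set of integration is $\{\eta\cdot x/|x|<\tau\}$, where
$$
\tau=\frac{|x|^2-1+t^2}{2t|x|},\qquad|\tau|\le\frac{3\rho}t+t .
$$
It differs from a hemisphere by a set of measure at most $C|\tau|$, and $L$ has integral zero on every hemisphere. Hence $|I(t)|\le C(\rho/t+t)$, whose integral against $dt/t$ over $\rho<t<1/2$ is bounded.
\end{proof}

\section{The necessary condition}\label{sec3}

We need two lemmas on real polynomials.

\begin{lemma}\label{division}
Let $D\ne0$ be a homogeneous polynomial of degree $q$. For every homogeneous polynomial $Q$ of degree at most $j$, with $j\ge1$,
$$
\|Q\|_\infty\le C_D\,j^q\,\|DQ\|_\infty .
$$
\end{lemma}

\begin{proof}
Let $|Q|$ attain its maximum on $S$ at $\theta$. Put $r=1/(8j)$ and $z=(1-r)\theta$. The ball $B(z,r)$ lies in $B$, and $|Q|\ge\|Q\|_\infty/2$ on it by \eqref{bernstein}. The homogeneous part of degree $q$ of $y\mapsto D(z+ry)$ is $r^qD(y)$. All norms on the polynomials of degree at most $q$ are equivalent, so $\sup_{B(z,r)}|D|\ge c_Dr^q$ with $c_D>0$. Therefore $\|DQ\|_\infty=\sup_B|DQ|\ge c_Dr^q\|Q\|_\infty/2$.
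\end{proof}

Together with (H2) and \eqref{bernstein}, the lemma shows that if $D$ divides every $P_j$, then
\begin{equation}\label{rapid}
\sum_jj^s\,\|P_j/D\|_{C^s}<\infty\qquad\text{for every }s.
\end{equation}
In particular, the series in \textit{(c)} converges in $C^\infty(S)$.

\begin{lemma}\label{sign}
Let $n\ge2$ and let $(Q_j)$ be a family of polynomials with no nonconstant common factor. Let $u$ be real and continuous on $\Rn\setminus\{0\}$, and assume that all the $Q_j$ vanish at each zero of $u$. Then $u$ does not change sign.
\end{lemma}

\begin{proof}
Suppose it does. After a rotation, $u(x_0',t_1)<0<u(x_0',t_2)$ for some $x_0'\in\R^{n-1}$ and $t_1,t_2\in\R$. By Gauss's lemma the $Q_j$ remain coprime in the principal ideal domain $\R(x')[x_n]$. Clearing denominators in B\'ezout's identity, we find finitely many polynomials $A_j$ such that $\sum A_jQ_j=R(x')$, a nonzero polynomial in $x'$ alone. Choose $x'\ne0$ close to $x_0'$ with $R(x')\ne0$. Then $u$ changes sign on the line $\{x'\}\times\R$, so it has a zero there. All the $Q_j$ vanish at that point, contradicting $R(x')\neq0$.
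\end{proof}

\begin{proof}[Proof that (b) or (d) implies (c)]
If $n=1$, then $\Omega=P_1$ and \textit{(c)} holds trivially, so let $n\ge2$. The test functions of Lemma \ref{packets} belong to $L^p(\omega)$ and to $H^1$. Hence either hypothesis gives \eqref{weak}, with $p=1$ and $\omega=1$ in the case of \textit{(d)}.

Fix $\theta\in S$ and consider
$$
F(r)=\hat a(r\theta)=\int_{1<|y|\le2}K(y)\,e^{-ir\theta\cdot y}\,dy ,
$$
an entire function of exponential type at most $2$. Since $m(-\theta)=\pm m(\theta)$, Lemma \ref{packets} gives $|F|\le C|m(\theta)|$ on the real line. By Bernstein's inequality, $|F^{(s)}(0)|\le C\,2^s|m(\theta)|$ for all $s\ge0$. In polar coordinates, $F^{(s)}(0)$ is a nonzero constant, independent of $\theta$, times the moment $\int_S\Omega(\eta)(\theta\cdot\eta)^s\,d\sigma(\eta)$. By (H1),
$$
P_j(\theta)=\int_S\Omega(\eta)\,Z_j(\theta\cdot\eta)\,d\sigma(\eta)
$$
is a fixed finite linear combination of these moments. Thus
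\begin{equation}\label{domination}
|P_j|\le C_j\,|m|\quad\text{on }S,\text{ for every }j.
\end{equation}

Let $D$ be a greatest common divisor of all the $P_j$ in $\R[x_1,\dots,x_n]$. It is homogeneous, being a factor of $P_d$. Write $P_j=DQ_j$ and $u=\sum_j\gamma_jQ_j$ on $S$. By \eqref{rapid}, $u$ is smooth, and $m=Du$. Dividing \eqref{domination} by $|D|$ on the dense subset of $S$ where $D\ne0$, we obtain by continuity
\begin{equation}\label{domination2}
|Q_j|\le C_j\,|u|\quad\text{on }S.
\end{equation}
The function $i^du$ is real, because $\Omega$ is real and all the indices $j$ have the parity of $d$. By \eqref{domination2} it is not identically zero, and Lemma \ref{sign} applies to its homogeneous extension. So it does not change sign, and
$$
\sum_{j\ge d}\gamma_j\int_SDP_j\,d\sigma=\int_SDm\,d\sigma=\int_SD^2u\,d\sigma\ne0 .
$$
By (H1) this forces $\deg D\ge d$. As $D$ divides $P_d$, we may take $D=P_d$. Then $Q_d=1$, and \eqref{domination2} with $j=d$ shows that $u$ has no zero on $S$.
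\end{proof}

\section{The sufficient condition}\label{sec4}

Assume \textit{(c)}. We first construct a function $b$ with $Tb=k_\Omega$, and then estimate convolution with $b$. Put $\Psi(x)=(1+|x|)^{-n-1}$.

\begin{lemma}\label{factor}
There is $b\in L^2(\Rn)$ such that $m\,\hat b=\widehat{k_\Omega}$ and
$$
|b|\le C\Psi\quad\text{if $T$ is even},\qquad|b|\le C\big(\Psi+\log^+(1/\rho)\big)\quad\text{if $T$ is odd}.
$$
\end{lemma}

\begin{proof}
The function $u=\sum_j\gamma_jQ_j$ is smooth and has no zero on $S$. Hence the functions $v_j=Q_j/u$ are smooth and even, and on $S$ they satisfy
\begin{equation}\label{vj}
m\,v_j=P_j,\qquad\sum_j\gamma_jv_j=1 .
\end{equation}
For each $j$ with $P_j\ne0$ and each $l$, let $W_{j,l}$ be the operator with multiplier $w_{j,l}=v_jY_{j,l}/N_j$. This multiplier has the parity of $T$. Define
\begin{equation}\label{b}
b=\sum_{j,l}W_{j,l}\,k_{Y_{j,l}} .
\end{equation}
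Since $\|Y_{j,l}\|_\infty\le N_j^{1/2}$, \eqref{bernstein} and \eqref{rapid} give
\begin{equation}\label{sum}
\sum_{j,l}\|w_{j,l}\|_{C^\nu}\|Y_{j,l}\|_{C^1}\le C\sum_jj^{\nu+1}N_j\|Q_j\|_{C^\nu}<\infty .
\end{equation}
In particular \eqref{b} converges absolutely in $L^2$. By (H4) and (H1),
$$
\hat b(r\theta)=\sum_jv_j(\theta)\beta_j(r)\,\frac1{N_j}\sum_lY_{j,l}(\theta)^2=\sum_jv_j(\theta)\beta_j(r).
$$
So \eqref{vj} and (H4) give $(m\hat b)(r\theta)=\sum_j\beta_j(r)P_j(\theta)=\widehat{k_\Omega}(r\theta)$.

On $\{|x|<2\}$ the bounds for $b$ follow from Lemma \ref{kernel}\textit{(i)} and \eqref{sum}. For $|x|>2$, substitute $k_Y=\pv K_Y-\kappa_Y$ in \eqref{b}. By (H3), the Fourier transform of the contribution of the full kernels is the uniformly convergent series
$$
\sum_{j,l}w_{j,l}\,\gamma_jY_{j,l}=\sum_j\gamma_jv_j=1 .
$$
Therefore $b=\delta_0-\sum_{j,l}W_{j,l}\,\kappa_{Y_{j,l}}$ as tempered distributions. Lemma \ref{kernel}\textit{(ii)} and \eqref{sum} now give $|b(x)|\le C|x|^{-n-1}$ for $|x|>2$.
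\end{proof}

The logarithm accounts for the second maximal operator in the odd case.

\begin{lemma}\label{log}
For every measurable $g\ge0$,
$$
\int g(y)\log^+\frac1{\rho(y)}\,dy\le C\int_{|z|<3}Mg(z)\,dz .
$$
\end{lemma}

\begin{proof}
For $i\ge0$ let $E_i=\{\rho<2^{-i}\}$ and $A_i=\{2^{-i}<|z|-1<2^{1-i}\}$. If $y\in E_i$, then $A_i\cap B(y,3\cdot2^{-i})$ contains the ball of radius $2^{-i-1}$ centered at $(1+3\cdot2^{-i-1})y/|y|$. By Fubini's theorem,
$$
\int_{E_i}g\le C\,2^{in}\int_{A_i}\int_{B(z,3\cdot2^{-i})}g(y)\,dy\,dz\le C\int_{A_i}Mg .
$$
Now sum over $i$. The shells $A_i$ are disjoint subsets of $B(0,3)$, and $\log^+(1/\rho)\le\sum_i\chi_{E_i}$.
\end{proof}

\begin{proof}[Proof that (c) implies (a), and (d) if $T$ is even]
Put $G=|Tf|$ in the even case and $G=M(Tf)$ in the odd case. Lemmas \ref{factor} and \ref{log}, and a sum over dyadic annuli, give
\begin{equation}\label{major}
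\int|b(-y)|\,|Tf(y)|\,dy\le C\int\Psi\,G\le C\,MG(0).
\end{equation}
For $f\in L^2$, Plancherel's theorem and $\widehat{k_\Omega}=m\hat b$ give
\begin{equation}\label{identity}
T^1f(0)=\int k_\Omega(-y)f(y)\,dy=\int b(-y)\,Tf(y)\,dy .
\end{equation}

This identity extends by density to $f\in L^p(\omega)$. Indeed, $(1+|y|)^{-n}\le CM\chi_B(y)$, and $M\chi_B\in L^{p'}(\omega^{1-p'})$ because $\omega^{1-p'}\in A_{p'}$. Hence
$$
\int|h(y)|(1+|y|)^{-n}\,dy\le C\|h\|_{L^p(\omega)} .
$$
Taking $h=f$ and $h=G$, and using \eqref{major}, we see that both integrals in \eqref{identity} are continuous functionals of $f\in L^p(\omega)$. If $T$ is even they are also continuous on $H^1$, because $k_\Omega$ and $b$ are bounded and $T$ maps $H^1$ to $L^1$. So in that case \eqref{identity} holds on $H^1$ too.

For all these $f$ we conclude that $|T^1f(0)|\le C\,MG(0)$, with $C$ depending only on $\Omega$. Applying this to $f(x+\ep\,\cdot)$, which lies in a space of the same kind, we obtain $|T^\ep f(x)|\le C\,MG(x)$ for every $x$ and $\ep$. This is \textit{(a)}. For even $T$ and $f\in H^1$, the weak $(1,1)$ inequality for $M$ then gives \textit{(d)}.
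\end{proof}

The proof of Theorems \ref{teo1} and \ref{teo2} is complete.

\begin{remark}\label{rem1}
Under \textit{(c)}, inequality \textit{(a)} also holds for $f\in L^1$, with $Tf$ the almost everywhere principal value. Let $J=\int\Psi G$. It is enough to prove $|T^1f(0)|\le CJ$ when $J<\infty$. For $0<t<1$, let $b_t$ and $k_t$ be the convolutions of $b$ and $k_\Omega$ with the normalized characteristic function of $B(0,t)$. They are bounded, and $k_t*g=b_t*Tg$ for $g\in L^2$. Averaging translates of the first inequality in \eqref{major} gives $(|b_t|*|Tf|)(0)\le CJ$.

Let $f=g+h$ be the Calder\'on-Zygmund decomposition at height $\lambda$, and let $E$ be the union of its cubes, dilated by the factor $2\sqrt n$. As $\lambda\to\infty$ we have $|E|\to0$, so $\lambda|E|+\|h\|_1\le C\int_E|f|\to0$. Consequently
$$
\int_{\Rn\setminus E}|Th|+\int_E|Tg|\le C\|h\|_1+C\big(\lambda|E|\,\|f\|_1\big)^{1/2}\longrightarrow0 .
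$$
Writing $Tg=Tf-Th$ off $E$, we get $|k_t*f(0)|=\lim_{\lambda\to\infty}|b_t*Tg(0)|\le CJ$. Finally let $t\to0$, using the continuity of $k_\Omega*f$.
\end{remark}

\begin{remark}\label{rem2}
For complex $\Omega$, \textit{(b)} does not imply \textit{(c)}. In the plane, the multiplier $z^2+\bar z^4/2$ has no zero on $|z|=1$. The corresponding operator is therefore invertible on every $L^p(\omega)$ and satisfies \textit{(b)}, but $z^2$ does not divide $\bar z^4$.
\end{remark}

\end{document}
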